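\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\jn}{\langle n\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{On the optimal decay for the finiteness of the point spectrum\\ of non-selfadjoint discrete Schr\"odinger operators}
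\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_0$ be the discrete Laplacian on $\Z^d$ and $\omega$ be a regular weight. We consider non-selfadjoint perturbations with $|V(n,m)|\le Ce^{-c\,\omega(|n|+|m|)}$. We prove that $H_0+V$ has finitely many eigenvalues for every such $V$ if and only if $\int_1^\infty\omega(t)t^{-1-\gamma}dt=\infty$, where $\gamma=1/2$ for $d=1$ and $\gamma=2/3$ for $d\ge2$. The same condition yields a limiting absorption principle outside a finite set. The change of exponent is caused by the hyperbolic thresholds. In dimensions one and three, the condition is already necessary for multiplicative potentials.
\end{abstract}

\tableofcontents

\section{Introduction}

Power decay of a real potential is enough to make the discrete spectrum of a Schr\"odinger operator finite. Complex potentials need much more. Pavlov \cite{pav} proved that, on the half-line, the number of eigenvalues is finite if the potential is $O(e^{-c\sqrt x})$, and that the exponent $1/2$ cannot be lowered.

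For Jacobi matrices, finiteness under Pavlov's condition was proved in \cite{bck,eg}. Egorova and Golinskii \cite{eg} remarked that the classical criterion of quasi-analyticity gives slightly more. They also constructed counterexamples for every exponent below $1/2$, by an inverse scattering argument in which the off-diagonal entries are allowed to vary. Bounds on the number of eigenvalues were obtained in \cite{bfv}, see also \cite{sod}. Bourget, Sambou and Taarabt \cite[Theorem 2.5]{bst} treated perturbations given by a full matrix on $\Z$. Assuming exponential decay, they proved that the discrete spectrum is finite and that a Limiting Absorption Principle (LAP) holds outside a finite set. Fibered and multichannel versions are studied in \cite{bst2,abms}.

On $\Z^d$ with $d\ge2$, the spectrum contains hyperbolic thresholds. The branching of the free resolvent at these points was determined by Ito and Jensen \cite{ij}, and perturbed resolvents on $\Z^3$ are expanded in \cite{chy}. Trace formulae and eigenvalue estimates for complex potentials are given in \cite{kl}. We do not know of an earlier analogue of Pavlov's theorems in this setting.

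This paper gives a necessary and sufficient decay condition in every dimension. It has two parts.

In the positive direction, we prove finiteness and a LAP for full matrices under an integral condition (Theorem \ref{t1}). For $d=1$, this replaces the exponential decay of \cite{bst} by Carleson's condition, of which Pavlov's is a special case. For $d\ge2$, the same condition excludes all limit points other than the hyperbolic thresholds. These are excluded by a stronger condition, with critical exponent $2/3$.

In the negative direction, we show that both conditions are necessary. Rank one perturbations suffice in every dimension (Theorem \ref{t2}), and multiplicative potentials suffice for $d=1$ and $d=3$ (Theorem \ref{t3}). In particular, Pavlov's finiteness theorem is false on $\Z^3$: for every $\beta<2/3$, there is a potential $O(e^{-|n|^\beta})$ with infinitely many eigenvalues.

The use of quasi-analyticity in this problem is Pavlov's idea. The integral conditions are those of Carleson, Salinas and Korenblum for a disk and an angle \cite{car,sal,kor}. We adapt the classical Laplace transform proof of these criteria to functions with logarithmic singularities.

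The results are stated in Section \ref{s2}. Section \ref{s3} contains estimates on the free resolvent. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6} respectively.

\medskip\noindent
{\bf Notations:} For $n\in\Z^d$, we set $|n|=\sum|n_j|$ and $\jn=1+|n|$. The canonical basis of $\ell^2(\Z^d)$ is $(\delta_n)$. The set of all eigenvalues of $H$, embedded or not, is $\mathcal E_{\rm p}(H)$. The symbol $\partial^p$ denotes any partial derivative of order $p$. The positive constants $c,C$ may change from line to line.

\section{Model and main results}\label{s2}

\subsection{The model}

\paragraph{The unperturbed Hamiltonian.}
Let $(H_0u)(n)=\sum_{|m-n|=1}(u(n)-u(m))$ on $\ell^2(\Z^d)$. Its symbol is $h(\xi)=\sum_j(2-2\cos\xi_j)$ and its spectrum is $[0,4d]$. The thresholds form the set $\T=\{0,4,\dots,4d\}$. The hyperbolic ones form $\T_h=\T\setminus\{0,4d\}$, which is empty for $d=1$. The resolvent $R_0(z)=(H_0-z)^{-1}$ is the convolution with
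\[
G(n,z)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\frac{e^{in\cdot\xi}}{h(\xi)-z}\,d\xi .
\]

\paragraph{The perturbation.}
A \emph{weight} is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$. We set
\[
I_\gamma(\omega)=\int_1^\infty\frac{\omega(t)}{t^{1+\gamma}}\,dt .
\]

\begin{de}
A weight is regular if it is subadditive, $s\mapsto\omega(e^s)$ is convex on $[0,\infty)$, and $\omega(t)/\log t\to\infty$. The class $\mathcal V_\omega$ consists of the matrices $V$ such that $|V(n,m)|\le Ce^{-c\,\omega(|n|+|m|)}$ for some $C,c>0$.
\end{de}

The weights $t^\beta$ with $0<\beta\le1$ are regular. So are $t^\beta\log^{-a}(t+t_0)$ with $0<\beta<1$ and $t_0$ large.

Let $\omega$ be regular, $V\in\mathcal V_\omega$ and $H_V=H_0+V$. Then $V$ is trace class, and the eigenvalues of $H_V$ outside $[0,4d]$ are the zeros of
\[
D(z)=\det(I+VR_0(z)).
\]
We shall see that $D(\lambda\pm i0)$ exist for $\lambda\in(0,4d)\setminus\T$. Let $\mathcal D$ be the set of those $\lambda$ at which one of the two limits vanishes. These are the spectral singularities.

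\subsection{Finiteness and Limiting Absorption Principle}

\begin{theo}\label{t1}
Let $d\ge1$, let $\omega$ be regular and let $V\in\mathcal V_\omega$.
\begin{itemize}
\item[(a)] If $I_{1/2}(\omega)=\infty$, all limit points of $\mathcal E_{\rm p}(H_V)\cup\mathcal D$ belong to $\T_h$. In particular, this set is finite if $d=1$.
\item[(b)] If $I_{2/3}(\omega)=\infty$, the set $\mathcal E_{\rm p}(H_V)\cup\mathcal D$ is finite.
\item[(c)] For any compact $\Delta\subset(0,4d)\setminus(\T\cup\mathcal D)$ and any $s>1/2$, there is $\eps>0$ such that
\[
\sup_{\re z\in\Delta,\ 0<|\im z|<\eps}\|\jn^{-s}(H_V-z)^{-1}\jn^{-s}\|<\infty .
\]
\end{itemize}
\end{theo}

The case $d=1$, $\omega(t)=t$ contains \cite[Theorem 2.5]{bst}.

\subsection{Optimality}

For $\lambda\in(0,4d)$, let $\gamma(\lambda)=2/3$ if $\lambda\in\T_h$ and $\gamma(\lambda)=1/2$ otherwise. The next two results do not require $\omega$ to be regular.

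\begin{theo}\label{t2}
Let $d\ge1$, $\lambda\in(0,4d)$, and let $\omega$ be a weight with $I_{\gamma(\lambda)}(\omega)<\infty$. There exist $\eps>0$ and a rank one operator $V$ with $|V(n,m)|\le Ce^{-\omega(|n|+|m|)}$ such that all the points $\lambda+i\eps2^{-l}$, $l=0,1,\dots$, are eigenvalues of $H_V$.
\end{theo}

\begin{theo}\label{t3}
Let $d=1$ and $\lambda\in(0,4)$, or $d=3$ and $\lambda=4$. Let $\omega$ be a weight with $I_{\gamma(\lambda)}(\omega)<\infty$. There exist $\eps>0$ and a multiplication operator $V$ with $|V(n)|\le Ce^{-\omega(|n|)}$ such that all the points $\lambda+i\eps2^{-l}$, $l=0,1,\dots$, are eigenvalues of $H_V$.
\end{theo}

Together, the three theorems give the following criterion.

\begin{cor}\label{c1}
Let $\omega$ be regular. Let $\gamma=1/2$ if $d=1$ and $\gamma=2/3$ if $d\ge2$. Then $\mathcal E_{\rm p}(H_V)$ is finite for all $V\in\mathcal V_\omega$ if and only if $I_\gamma(\omega)=\infty$. For $d\in\{1,3\}$, the equivalence remains true if $V$ ranges only over the multiplication operators in $\mathcal V_\omega$.
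\end{cor}

\begin{rem}
\begin{itemize}
\item[(a)] On $\Z^3$, a potential $O(\exp(-c|n|^{2/3}/\log|n|))$ has finitely many eigenvalues. This fails if $\log|n|$ is replaced by $\log^a|n|$ with $a>1$.
\item[(b)] The natural variable at a threshold $\tau$ is $\sqrt{z-\tau}$. In this variable, the physical region is a half-plane at $0$ and $4d$, but only a quadrant at $\tau\in\T_h$. An angle of opening $\alpha\pi$ leads to the exponent $1/(1+\alpha)$.
\item[(c)] For $d=2$ and $d\ge4$, we do not know whether $I_{2/3}(\omega)=\infty$ is necessary within multiplication operators.
\end{itemize}
\end{rem}

\section{The free resolvent near the spectrum}\label{s3}

\subsection{A contour deformation}

\begin{lem}\label{l31}
For $\tau\in\T$ and $n\in\Z^d$, there are functions $\Phi_{\tau,n}$, holomorphic in $|s|<4$, such that
\begin{equation}\label{phi}
|\Phi_{\tau,n}(s)|\le Ce^{|n|\sqrt{|s|}}\quad(|s|\le2),\qquad
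\Phi_{\tau,n}(0)=c_\tau\sum_{\substack{J\subset\{1,\dots,d\}\\4\,\#J=\tau}}\ \prod_{j\in J}(-1)^{n_j},
\end{equation}
with $c_\tau\in\C\setminus\{0\}$, and the following holds. For $0<\eps\le1$, there is a measure $\mu_{n,\eps}$ on $[0,4d]-i[\eps,d]$, of total variation at most $Ce^{|n|\sqrt\eps}$, such that
\begin{equation}\label{def}
(2\pi)^{-d}\int g(h(\xi))e^{in\cdot\xi}d\xi=\sum_{\tau\in\T}\int_0^\eps g(\tau-is)s^{d/2-1}\Phi_{\tau,n}(s)\,ds+\int g\,d\mu_{n,\eps}
\end{equation}
for every $g$ holomorphic near the closed lower half-plane.
\end{lem}

\begin{proof}
With $x_j=2-2\cos\xi_j$, the left-hand side is
\[
\int_{[0,4]^d}g\Big(\sum x_j\Big)\prod_j\varrho_{n_j}(x_j)\,dx,\qquad
\varrho_m(x)=\frac{T_{|m|}(1-x/2)}{\pi\sqrt{x(4-x)}},
\]
where $T_m$ is the Chebyshev polynomial. If $x=2-2\cos\xi$ with $\xi\in\C$, then $\dist(x,[0,4])\ge(\im\xi)^2$. Hence $|T_m(1-x/2)|\le\exp(m\sqrt{\dist(x,[0,4])})$.

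Deform each interval $[0,4]$ into the broken line through $0,-i\eps,4-i\eps,4$. On the vertical side $x=\sigma-iy$, $\sigma\in\{0,4\}$, we have $\varrho_m(x)dx=y^{-1/2}\varphi_{\sigma,m}(y)dy$, orientation included. Here $\varphi_{\sigma,m}$ is holomorphic in $|y|<4$ and is $O(e^{|m|\sqrt{|y|}})$ for $|y|\le2$. The numbers $\varphi_{0,m}(0)$ and $(-1)^m\varphi_{4,m}(0)$ are nonzero and independent of $m$.

Consider the part of the contour where all $x_j$ lie on vertical sides and $s=\sum y_j\le\eps$. Writing $y=s\eta$, with $\eta$ in the standard simplex, we get the sum in \eqref{def} with
\[
\Phi_{\tau,n}(s)=\sum_{\sigma_1+\dots+\sigma_d=\tau}\int\prod_j\eta_j^{-1/2}\varphi_{\sigma_j,n_j}(s\eta_j)\,d\eta .
\]
On the rest of the contour $\im\sum x_j\le-\eps$, and this part defines $\mu_{n,\eps}$.
\end{proof}

We apply \eqref{def} to $g(x)=(x-z)^{-1}$ with $\im z>0$. Taking $\eps=\jn^{-2}$ and using $G(n,\bar z)=\overline{G(n,z)}$, we obtain
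\begin{equation}\label{phys}
|G(n,z)|\le C\big(\jn^2+\dist(z,\T)^{-1}\big),\qquad z\notin[0,4d].
\end{equation}
Taking $\eps=1$, we see that $G(n,\cdot)$ continues analytically from above to a fixed disk around any $\lambda\in(0,4d)\setminus\T$, where it is $O(e^{|n|})$. By \eqref{phys} and the two-constants theorem in the lower half-disk, this continuation satisfies
\begin{equation}\label{reg}
|G(n,\lambda+w)|\le C\jn^2e^{C|n||w|}.
\end{equation}

At the thresholds, the form of the singularity is known from \cite{ij}. We need uniform bounds in $n$. Let $\ell(w)=w^{d/2-1}$ for odd $d$ and $\ell(w)=w^{d/2-1}\log w$ for even $d$.

\begin{lem}\label{l32}
Let $\tau\in\T$. There are $A_n,B_n$, holomorphic in $|w|<1/2$, such that
\[
G(n,\tau+w)=A_n(w)+\ell(w)B_n(w)\qquad(\im w>0).
\]
Moreover, $B_n(0)$ is a multiple of $\Phi_{\tau,n}(0)$ by a constant independent of $n$, and
\[
|A_n(w)|+|B_n(w)|+\Big|\frac{B_n(w)-B_n(0)}w\Big|\le C\jn^2e^{2|n|\sqrt{|w|}} .
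\]
\end{lem}

\begin{proof}
Write $\Phi=\Phi_{\tau,n}$. The term of index $\tau$ in \eqref{def} equals
\[
i\Phi(iw)\int_0^\eps\frac{s^{d/2-1}}{s-iw}\,ds+i\int_0^\eps s^{d/2-1}\,\frac{\Phi(s)-\Phi(iw)}{s-iw}\,ds .
\]
The first integral is $c_d\ell(w)$, with $c_d$ depending only on $d$, plus a function which is holomorphic and $O(\eps^{-1})$ for $|w|\le\eps/2$. This is elementary for $\eps=1$ and follows by scaling in general. Set $B_n(w)=ic_d\Phi(iw)$.

By Cauchy's formula on $|s|=2\eps$, the difference quotients of $\Phi$ are $O(\eps^{-1}e^{|n|\sqrt{2\eps}})$. The other terms of \eqref{def} are holomorphic for $|w|\le\eps/2$ and obey the same bound. Thus $A_n=G-\ell B_n$, which does not depend on $\eps$, is holomorphic and $O(\eps^{-1}e^{|n|\sqrt{2\eps}})$ for $|w|\le\eps/2$. Choose $\eps=\max(2|w|,\jn^{-2})$.
\end{proof}

\subsection{Local coordinates}

Let $S_\alpha=\{k:0<|k|<r,\ |\arg k|\le\alpha\pi/2\}$. Here $r\le1$ is small, so that $|k\log k|<1$ whenever $0<|k|<r$ and $|\arg k|<\pi$. We use the following charts, with $k\in S_\alpha$:
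\begin{itemize}
\item[(i)] $z=\lambda\pm ik$ for $\lambda\in(0,4d)\setminus\T$, with $\alpha=1$;
\item[(ii)] $z=-k^2$ and $z=4d+k^2$, with $\alpha=1$;
\item[(iii)] $z=\tau\pm ik^2$ for $\tau\in\T_h$, with $\alpha=1/2$.
\end{itemize}
The edges of $S_\alpha$ correspond to boundary values on the spectrum.

\begin{prop}\label{p31}
In each chart, for $r$ small enough,
\[
G(n,z)=\mathsf s(k)\phi_n+g_n(k,k\log k).
\]
Here $\mathsf s(k)$ is $1/k$ or $\log k$, and the matrix $(\phi_{n-m})$ has bounded entries and rank at most $2$. The functions $g_n$ are holomorphic for $|u|<r$, $|v|<1$, and satisfy, for some $\beta>0$,
\[
|g_n(u,v)|\le C\jn^2e^{\beta|n||u|},\qquad |g_n(k,k\log k)|\le C\jn^2\quad(k\in S_\alpha).
\]
\end{prop}

\begin{proof}
In chart (i), take $\phi_n=0$ and use \eqref{phys} and \eqref{reg}.

In the other charts we use Lemma \ref{l32}. It is extended to the lower half-plane by analytic continuation in case (ii) and by conjugation in case (iii). Up to constants, $\ell(w)$ is $k^{d-2}$ or $k^{d-2}(\log k+\mathrm{const})$. For $d\ge3$, this is a polynomial in $k$ and $k\log k$, and we take $\phi_n=0$. For $d\le2$, the function $w\ell(w)$ is such a polynomial. We then split off $\ell(w)B_n(0)$, and the rank condition follows from \eqref{phi}.

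This proves the first bound, and the second one for $|k|\le\jn^{-1}$. For $|k|\ge\jn^{-1}$, the second bound follows from \eqref{phys}.
\end{proof}

\section{Quasi-analyticity of the perturbation determinant}\label{s4}

\subsection{An abstract result}

\begin{prop}\label{p41}
Let $\omega$ be regular, $\alpha\in\{1/2,1\}$ and $I_{1/(1+\alpha)}(\omega)=\infty$. Let $a_M=CM^{-2}e^{-\omega(M)}$. Let $F_M$, $M\ge1$, be holomorphic for $|u|<r$, $|v|<1$, with
\[
|F_M(u,v)|\le a_Me^{\beta M|u|},\qquad |F_M(k,k\log k)|\le a_M\quad(k\in S_\alpha).
\]
Then $F(k)=\sum_MF_M(k,k\log k)$ either vanishes identically on $S_\alpha$ or has no zero in $S_\alpha$ near $0$.
\end{prop}

\begin{proof}
{\it Step 1: asymptotic expansion.} Write
\[
F_M(u,v)=\sum_{j<J}c_{M,j}(v)u^j+R_{M,J}(u,v).
\]
For $|u|\le r/2$, Cauchy's inequality on a circle of radius $rJ/(2(M+J))$ gives $|\partial_u^JF_M|\le a_M(C(M+J))^Je^{\beta M|u|}$. Hence
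\begin{equation}\label{tay}
|c_{M,j}|\le a_M\frac{(C(M+j))^j}{j!},\qquad |R_{M,J}|\le a_M\frac{(C(M+J)|u|)^J}{J!}\,e^{\beta M|u|}.
\end{equation}
The series $c_j=\sum_Mc_{M,j}$ therefore defines a holomorphic function in $|v|<1$.

For $k\in S_\alpha$, we have $|R_{M,J}(k,k\log k)|\le C_Ja_M(M|k|)^J$. If $M|k|\le1$, this follows from \eqref{tay}. If $M|k|\ge1$, we bound $F_M$ and its Taylor polynomial separately. Thus, for all $J$,
\[
F(k)=\sum_{j<J}c_j(k\log k)k^j+O(|k|^J).
\]
If some $c_j$ is not identically zero, then $F(k)$ is asymptotic to a nonzero multiple of some $k^p(\log k)^l$, and $F$ has no zero near $0$. From now on, we assume that all $c_j$ vanish.

{\it Step 2: a Laplace transform.} Let $k(\kappa)=r\kappa/(4+4\kappa)$. For $|\arg\kappa|\le3\pi/4$, we have $|k|\le\frac r2\min(1,|\kappa|)$ and $|\arg k|\le|\arg\kappa|$. Set
\[
\mathcal Lg(t)=\int_0^{e^{i\theta}\infty}g(k(\kappa))\,e^{-t\kappa}\,\frac{d\kappa}{(1+\kappa)^2},\qquad|\arg t|<(1+\alpha)\frac\pi2,
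\]
where $\theta=-\frac\alpha{1+\alpha}\arg t$. This ray is mapped into $S_\alpha$, and $|e^{-t\kappa}|\le1$ on it. By Cauchy's theorem, the integral does not change under small variations of $\theta$. So $\mathcal LF$ is holomorphic and bounded, and $|\mathcal LF_M|\le Ca_M$.

Evaluated at $(k,k\log k)$, the functions $F_M$, $c_{M,j}k^j$ and $R_{M,J}$ are bounded and holomorphic for $|\arg\kappa|\le3\pi/4$. For them we may rotate the ray to $\theta=-\frac34\arg t$, where $|e^{-t\kappa}|\le e^{-|t\kappa|/\sqrt2}$. We claim that
\begin{equation}\label{lr}
|\mathcal LR_{M,J}(t)|\le Ca_M\Big(\frac{C(M+J)}{|t|}\Big)^J,\qquad|t|\ge1,
\end{equation}
with $C$ independent of $M$ and $J$. If $|t|\ge4\beta M$, integrate the second bound of \eqref{tay} along the rotated ray. If $|t|<4\beta M$, the first bound gives
\[
|\mathcal L(c_{M,j}k^j)|\le Ca_M\big(C(M+J)/|t|\big)^j\qquad(j<J).
\]
We may assume $C(M+J)/|t|\ge2$. Summing over $j$ and adding $|\mathcal LF_M|\le Ca_M$ gives \eqref{lr}.

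{\it Step 3: conclusion.} Since $c_j=0$, we have $\mathcal LF=\sum_M\mathcal LR_{M,J}$. Let $m_J=\sup_{M\ge1}M^Je^{-\omega(M)}$. By subadditivity, $J^J\le e^{J\omega(1)}m_J$. Hence \eqref{lr} gives
\[
|\mathcal LF(t)|\le Cx^{-J}m_J\quad\text{for all }J\ge1,\qquad x=|t|/C_1,
\]
with a fixed constant $C_1$. For large $x$, let $p\ge1$ be the right derivative of $\omega(e^s)$ at $s=\log x$, and take $J=\lfloor p\rfloor$. By convexity, $m_J\le x^pe^{-\omega(x)}$. Therefore $|\mathcal LF(t)|\le Cxe^{-\omega(x)}$.

The function $\Psi(s)=\mathcal LF((1+s)^{1+\alpha})$ is bounded and holomorphic for $\re s\ge0$. Since $I_{1/(1+\alpha)}(\omega)=\infty$, we get $\int\log|\Psi(iy)|(1+y^2)^{-1}dy=-\infty$. Thus $\Psi=0$, and $F=0$ by injectivity of the Laplace transform.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Truncate $V$, apply the Cauchy--Binet formula, and pass to the limit in trace norm. This gives
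\begin{equation}\label{cb}
D(z)=\sum_{p\ge0}\ \sum_{\#X=\#Y=p}\det\big(V(x,y)\big)_{X\times Y}\,\det\big(G(y-x,z)\big)_{Y\times X},
\end{equation}
where $X,Y\subset\Z^d$. Absolute convergence follows from the bounds below.

Fix a chart. Insert Proposition \ref{p31} in the last determinant and expand by columns. At most two columns can be taken from $(\phi_{y-x})$, and $k^2\mathsf s(k)^i$ is a monomial in $k$ and $k\log k$ for $i\le2$. Let $M=1+\sum_X|x|+\sum_Y|y|$. Then $k^2$ times the term $(X,Y)$ of \eqref{cb} is the value at $(k,k\log k)$ of a holomorphic function of $(u,v)$, bounded by
\[
C^{p+1}(p!)^2e^{\beta M|u|}\prod_{x\in X}\langle x\rangle^2e^{-2c\,\omega(|x|)}\prod_{y\in Y}\langle y\rangle^2e^{-2c\,\omega(|y|)}
\]
for some $c>0$. On $S_\alpha$, the factor $e^{\beta M|u|}$ can be omitted.

The points of $X$ are distinct, so $p!\le\prod_X(2\langle x\rangle)^d$, and likewise for $Y$. By subadditivity, the bound is at most
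\[
Ce^{\beta M|u|}e^{-c\,\omega(M)}\prod_X\varpi(x)\prod_Y\varpi(y),\qquad\varpi(x)=C\langle x\rangle^{d+2}e^{-c\,\omega(|x|)} .
\]
Since $\varpi$ is summable, $\sum_X\prod_X\varpi=\prod_{x\in\Z^d}(1+\varpi(x))$ is finite. Grouping the terms with equal $M$, we find that $k^2D$ has the form required in Proposition \ref{p41}, with the weight $c\,\omega/2$. In particular, $D$ has boundary values away from $\T$.

The function $D$ is holomorphic on the connected set $\C\setminus[0,4d]$ and tends to $1$ at infinity. So it does not vanish identically in any chart. By Proposition \ref{p41}, its zeros, including those of the boundary values, cannot accumulate at the center of a chart of type (i) or (ii) if $I_{1/2}(\omega)=\infty$. They cannot accumulate anywhere if $I_{2/3}(\omega)=\infty$.

It remains to treat embedded eigenvalues and the LAP. For $s>1/2$, the operator $Q(z)=\jn^{-s}R_0(z)\jn^{-s}$ extends norm continuously from either side to $(0,4d)\setminus\T$, see \cite{bs}. The operator $\tilde V=\jn^sV\jn^s$ is trace class, and
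\[
D=\det(I+\tilde VQ),\qquad\jn^{-s}(H_V-z)^{-1}\jn^{-s}=Q(I+\tilde VQ)^{-1}.
\]
This proves (c).

Finally, let $H_Vu=\lambda u$ with $u\ne0$ and $\lambda\in(0,4d)\setminus\T$. Since $H_0$ has no eigenvalues, $f=Vu$ is nonzero and $\eps R_0(\lambda+i\eps)u\to0$. Letting $\eps\to0$ in $u=-R_0(\lambda+i\eps)(f+i\eps u)$ gives $(I+\tilde VQ(\lambda+i0))\jn^sf=0$. Thus $\lambda\in\mathcal D$, and (a) and (b) follow. \qed

\section{Rank one perturbations}\label{s5}

In the rest of the paper, $\gamma=\gamma(\lambda)$. We define $\nu\in\{1,2\}$ by $1/\gamma=1+1/\nu$, so that $\nu=2$ exactly when $\lambda\in\T_h$.

\subsection{Non-quasi-analytic classes}

\begin{lem}\label{l51}
If $I_\gamma(\omega)<\infty$, there is a nondecreasing sequence $(L_p)_{p\ge1}$ with $\sum1/L_p<\infty$ and $cp\le L_p\le p^2$, such that for every $A>0$,
\[
\Lambda(t/A)\le C_Ae^{-\omega(t)},\qquad\text{where}\quad\Lambda(t)=\inf_{p\ge0}\big(L_p^{1/\gamma}/t\big)^p .
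\]
(All powers with exponent $p=0$ are equal to $1$.)
\end{lem}

\begin{proof}
Replacing $\omega$ by $\log(1+t)+\int_t^{t+1}\omega-\int_0^1\omega$, we may assume that it is an increasing bijection of $[0,\infty)$. Let $t_p=\omega^{-1}(p)$ and $a_p=t_p^{-\gamma}$. Then $a_p$ decreases, and $\sum a_p<\infty$ because $I_\gamma(\omega)<\infty$. Set
\[
1/L_p=p^{-2}+\sum_ia_{\max(p,p_i)},
\]
where $p_i\to\infty$ so fast that $\sum1/L_p<\infty$. Monotonicity and summability give $L_p\ge cp$. Also $L_p=o(t_p^\gamma)$. For large $t\in[t_p,t_{p+1})$, we get $(AL_p^{1/\gamma}/t)^p\le e^{-p}\le e^{1-\omega(t)}$.
\end{proof}

Since $\sum1/L_p<\infty$, any interval supports a function $b\ge0$ with $\int b=1$ and $|b^{(p)}|\le C(CL_p)^p$, see \cite[Theorem 1.3.5]{hor}. We fix such a $b$ supported in $[1,2]$.

\begin{de}
A family $(U_j)_{j\in\Z\setminus\{0\}}$ of smooth functions is admissible if the $U_j$ are supported in a fixed ball and
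\[
|\partial^pU_j|\le Ce^{C\log^2(2|j|)}(CL_p)^p\quad\text{for all }p\ge0 .
\]
\end{de}

These bounds are stable under products, and under multiplication by uniformly bounded holomorphic functions. They are also stable under composition $U_j\circ\varphi_j$, if the $\varphi_j$ are real on real points and are holomorphic and uniformly bounded on a fixed complex neighborhood. For the last point, replace $U_j$ by its Taylor polynomial of degree $p$ and apply Cauchy's inequalities with radius $cp/L_p$, as in \cite[Proposition 8.4.1]{hor}.

Let $\hat b(j)=\int b(y)e^{-ijy}dy$ and $c_j=\hat b(j)^2$. We have $|\hat b(j)|\le C(CL_p/|j|)^p$ for all $p$. Since $L_p\le p^2$, this implies $|\hat b(j)|\le Ce^{-c\sqrt{|j|}}$. Consequently,
\begin{equation}\label{cj}
|c_j|\,|j|^{p/\nu}\le Ce^{-c\sqrt{|j|}}(CL_p)^{p/\nu}.
\end{equation}

\begin{lem}\label{l52}
Let $(U_j)$ be admissible on $\R^d$, $\xi_*\in\R^d$, $N\ge1$ and $R_j=N|j|^{1/\nu}$. Then
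\[
\Big|\int\sum_{j\ne0}c_jU_j\big(R_j(\xi-\xi_*)\big)e^{-in\cdot\xi}d\xi\Big|\le CN^{-d}\Lambda\Big(\frac{|n|}{CN}\Big),
\]
where $C$ does not depend on $N$ and depends on $(U_j)$ only through its admissibility constants.
\end{lem}

\begin{proof}
After $p$ integrations by parts, the $j$-th term is at most
\[
CN^{-d}|c_j|\,e^{C\log^2(2|j|)}\big(CL_pN|j|^{1/\nu}/|n|\big)^p .
\]
Sum over $j$ using \eqref{cj}, and minimize over $p$.
\end{proof}

Let $\Pi(s)=\prod_{l\ge0}(1-i2^{-l}/s)$. For $|s|\ge1/(2|j|)$, it is bounded by $e^{C\log^2(2|j|)}$. So the functions $b_j(y)=b(y)\Pi(y/j)$ form an admissible family. We define
\begin{equation}\label{rho}
\rho(s)=\sum_{j\ne0}c_j|j|\,b_j(js),
\end{equation}
a bounded function supported in $[-2,2]$.

\begin{lem}\label{l53}
We have $\int\rho=-1$, and $\int\rho(s)(s-i2^{-l})^{-1}ds=0$ for all $l\ge0$.
\end{lem}

\begin{proof}
The function $b*b$ is supported in $[2,4]\subset(0,2\pi)$. Evaluating its Fourier series and the derivatives at $0$ gives $\sum_{j\in\Z}c_jj^p=0$ for all $p\ge0$. Also $c_0=1$. Hence $\rho_0(s)=\sum_{j\ne0}c_j|j|b(js)$ satisfies $\int\rho_0=-1$, and for $p\ge1$,
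\[
\int\rho_0(s)s^{-p}ds=\sum_{j\ne0}c_jj^p\int b(y)y^{-p}dy=0 .
\]
Now $\rho=\Pi\rho_0$. Both $\Pi(s)$ and $\Pi(s)/(s-i2^{-l})$ are entire functions of $1/s$, with constant terms $1$ and $0$ respectively. Their power series can be integrated term by term, because their majorant series are $O(e^{C\log^2(2|j|)})$ for $|s|\ge1/|j|$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}\label{s52}

Choose $\xi_*$ with $h(\xi_*)=\lambda$ as follows. If $\nu=1$, all its coordinates equal the same $\xi_0\in(0,\pi)$. If $\nu=2$, take $\xi_*=(0,\dots,0,\pi,\dots,\pi)$. Write
\[
h_R(y)=R^\nu\big(h(\xi_*+y/R)-\lambda\big)=\sum_{i=1}^dh_{R,i}(y_i),\qquad h_{R,i}(0)=0 .
\]
As $R\to\infty$, the entire functions $h_{R,i}$ converge locally uniformly. The limit is $2y\sin\xi_0$ if $\nu=1$. It is $\pm y^2$ if $\nu=2$, with the sign $+$ for $i=1$ and $-$ for $i=d$.

Given $j$, let $i=1$ if $j>0$ and $i=d$ if $j<0$. There is a compact interval $Y$, depending only on $\sgn j$, which $\sgn(j)h_{R,i}$ maps diffeomorphically onto an interval containing $[1/4,3]$, for all large $R$. Let $\chi$ satisfy the same bounds as $b$, with $\int\chi=1$. We take its support so close to $0$ that $\sum_{i'\ne i}|h_{R,i'}(y_{i'})|\le1/2$ when all $y_{i'}\in\operatorname{supp}\chi$.

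Fix a large $N$, let $R=R_j=N|j|^{1/\nu}$, and set
\[
U_j(y)=b_j\big(\sgn(j)h_R(y)\big)\,\mathbf 1_Y(y_i)\,|h_{R,i}'(y_i)|\prod_{i'\ne i}\chi(y_{i'}),\qquad
\Psi(\xi)=\sum_{j\ne0}c_jR_j^dU_j\big(R_j(\xi-\xi_*)\big).
\]
The indicator creates no discontinuity, and the family $(R_j^dU_j)$ is admissible. Integrating first in $y_i$, we find for every bounded continuous $f$ that
\[
\int\Psi(\xi)f\big(N^\nu(h(\xi)-\lambda)\big)d\xi=\sum_{j\ne0}c_j\int b_j(y)f(y/j)\,dy=\int\rho f .
\]
Let $\psi(n)=\int\Psi(\xi)e^{-in\cdot\xi}d\xi$. By Lemmata \ref{l51} and \ref{l52}, $|(H_0\psi)(n)|\le Ce^{-\omega(|n|)}$. By Lemma \ref{l53}, $\psi(0)=-1$, and for $z=\lambda+iN^{-\nu}2^{-l}$,
\[
\sum_n\psi(n)G(n,z)=\int\frac{\Psi(\xi)}{h(\xi)-z}\,d\xi=0 .
\]
Define $Vu=\big(\sum_m(H_0\psi)(m)u(m)\big)\delta_0$. For $u=G(\cdot,z)$, we have $H_0u=zu+\delta_0$. Hence $Vu=\psi(0)\delta_0=-\delta_0$, and $H_Vu=zu$. \qed

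\section{Multiplicative perturbations}\label{s6}

We now prove Theorem \ref{t3}. Let $N$ be a large integer and
\[
Z=\{\lambda+iN^{-\nu}2^{-l}:l\ge0\}.
\]
We shall write the condition $Z\subset\mathcal E_{\rm p}(H_V)$ as one equation in a Banach algebra of functions on $Z$, and solve it by iteration. Until the final choice of parameters, constants do not depend on $N$.

\subsection{A Banach algebra}

Apply Lemma \ref{l51} to the weight $\omega(t)+2\log(1+t)$, and let $s_p=L_p^{1/\gamma}$. Then $\sum s_p^{-\gamma}<\infty$. Set
\[
P(t)=\prod_{p\ge1}\Big(1+\frac t{s_p}\Big),\qquad\Omega(a)=|P(ae^{i\pi/4})|,\qquad\Sigma=\{t=ae^{i\pi/4}+be^{-i\pi/4}:a,b\ge0\}.
\]
For $t,t'\in\Sigma$, one checks factor by factor that
\begin{equation}\label{sub}
1\le|P(t)|\le\Omega(a+b),\qquad|P(t+t')|\le|P(t)|\,|P(t')| .
\end{equation}
Indeed, $|1+t|^2=1+\sqrt2(a+b)+a^2+b^2$, and $\re\big(tt'\,\overline{(1+t+t')}\big)\ge0$. Moreover, $\Omega$ is increasing and $\Omega(a)\ge(a/s_p)^p$ for all $p$. So, for every $A>0$,
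\begin{equation}\label{dec}
t^2/\Omega(t/A)\le C_Ae^{-\omega(t)} .
\end{equation}
The weight $\omega_1(t)=\log\Omega(t)+2\log(1+t)$ satisfies $I_\gamma(\omega_1)\le C+C\sum s_p^{-\gamma}<\infty$. From now on, $\rho$ is the function \eqref{rho} built from the weight $\omega_1$.

Let $\zeta(z)$ be the root of $2-\zeta-\zeta^{-1}=z$ in the unit disk. The one-dimensional Green function is $\zeta^{|n|}/(\zeta^{-1}-\zeta)$. We define $k$ and $\zeta_\pm=e^{-\theta_\pm}$ as follows.
\begin{itemize}
\item If $d=1$, let $k=z-\lambda$, $\zeta_0=\zeta(\lambda+i0)$ and $\zeta_+=\zeta(z)/\zeta_0$. In this case we omit $\zeta_-$, and restrict $\Sigma$ to the ray $b=0$.
\item If $d=3$, let $z=4+k^2$ with $\arg k=\pi/4$ on $Z$. Let $\theta_+=2\operatorname{arcsinh}(k/2)$ and $\theta_-=-2i\arcsin(k/2)$. Then
\begin{equation}\label{zz}
\zeta_\pm+\zeta_\pm^{-1}=2\pm k^2,\qquad\theta_+-i\theta_-=O(k^3).
\end{equation}
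\end{itemize}
In both cases, $\theta_\pm$ are holomorphic in $k$ near $0$, vanish at $0$, and have positive real part on $Z$.

For $t\in\Sigma$, let $E(t)=e^{-N(a\theta_++b\theta_-)}$, viewed as a function on $Z$. Let $\B$ be the space of functions on $Z$ of the form $f=\sum_i\alpha_iE(t_i)$, with the norm
\[
\|f\|=\inf\sum_i|\alpha_i|\,|P(t_i)|<\infty,
\]
the infimum being taken over all such representations. By \eqref{sub}, $\B$ is a unital Banach algebra, $\sup_Z|f|\le\|f\|$, and
\begin{equation}\label{mix}
\|\zeta_+^m\zeta_-^{m'}\|\le\Omega\big((m+m')/N\big),\qquad m,m'\ge0 .
\end{equation}

\begin{lem}\label{l61}
For large $N$, we have $k\in\B$ and $\|k\|\le C/N$.
\end{lem}

\begin{proof}
Let $x=N^\nu(z-\lambda)$. By Lemma \ref{l53}, we have on $Z$
\[
x=\int s\rho(s)\,ds-\int\frac{s^2\rho(s)}{s-x}\,ds .
\]
In the last integral, substitute $s=N(2-2\cos\xi-\lambda)$ if $d=1$. If $d=3$, substitute $s=\pm N^2(2-2\cos\xi)$ on $\pm s>0$. In both cases $\xi\in(0,\pi)$. We use the expansion
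\[
\frac{\sin\xi}{\zeta+\zeta^{-1}-2\cos\xi}=\sum_{n\ge1}\zeta^n\sin n\xi ,
\]
with $\zeta=\zeta_0\zeta_+$ if $d=1$ and $\zeta=\zeta_\mp$ if $d=3$. The integral becomes a power series in $\zeta_+$, plus one in $\zeta_-$ if $d=3$. Up to factors of modulus $2$, the coefficients are the integrals $\int_0^\pi s^2\rho(s)\sin n\xi\,d\xi$.

Take $h_R$ and $Y$ as in Section \ref{s52}, in dimension one, with $\xi_*=0$ if $\nu=2$. By \eqref{rho}, $s^2\rho(s)$ is a sum as in Lemma \ref{l52}. Its terms $U_j$ are obtained by composing $|j|^{-1}y^2b_j(y)$ with $\pm h_{R_j}$ on $Y$, and are admissible uniformly in $N$. So the $n$-th coefficient is $O(N^{-1}e^{-\omega_1(n/N)})$. By \eqref{mix},
\[
\|x\|\le C+C\sum_{n\ge1}N^{-1}(1+n/N)^{-2}\le C .
\]
This is the claim for $d=1$. For $d=3$, it gives $\|(\zeta_+-1)^2\|=\|k^2\zeta_+\|\le CN^{-2}$. The identity
\[
N(\zeta_+-1)=\zeta_+^N-1-(\zeta_+-1)^2\sum_{i=0}^{N-2}(N-1-i)\zeta_+^i
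\]
then yields $\|\zeta_+-1\|\le C/N$. Finally, $k=\zeta_+^{-1/2}-\zeta_+^{1/2}$ is a power series in $\zeta_+-1$ without constant term.
\end{proof}

It follows that any $f$ which is bounded and holomorphic in a fixed disk $|k|<k_0$ defines an element of $\B$ for large $N$, with
\begin{equation}\label{hol}
\|f(k)-f(0)\|\le CN^{-1}\sup|f| .
\end{equation}
In particular, $t\mapsto E(t)$ is a smooth $\B$-valued map, and $\|\zeta_\pm^m-1\|\le Cm/N$ for $0\le m\le2N$.

The next lemma shows that the mixed powers $\zeta_+^m\zeta_-^{m'}$ are not needed to generate $\B$. Let $K\ge1$ be an integer and $\eta=K/N$. For $q=(q_j^\pm)_{j\ge1}$, set
\[
\|q\|=\sum_{j,\pm}|q_j^\pm|\,\Omega(2j\eta),\qquad Tq=\sum_{j,\pm}q_j^\pm\zeta_\pm^{2jK}.
\]

\begin{lem}\label{l62}
There is $C_0$ such that, for $N$ large and $\eta$ small, every $f\in\B$ can be written $f=Tq$ with $\|q\|\le C_0\|f\|$.
\end{lem}

\begin{proof}
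By duality, it suffices to show that $\|\phi\|\le C\|T^*\phi\|$ for $\phi\in\B^*$. Let $f(t)=\phi(E(t))/P(t)$, so that $\|\phi\|=\sup_\Sigma|f|$.

For $t=ae^{\pm i\pi/4}$, choose $j\ge1$ with $0\le2j\eta-a\le2\eta$. Then
\[
\|\zeta_\pm^{2jK}-E(t)\|\le C\eta\,\Omega(a),\qquad\Omega(2j\eta)\le\Omega(2)\Omega(a).
\]
Hence $|f|\le\Omega(2)\|T^*\phi\|+C\eta\|\phi\|$ on these rays. This settles the case $d=1$. For $d=3$, it remains to prove that
\begin{equation}\label{max}
\sup_\Sigma|f|\le\sup_{\partial\Sigma}|f|+CN^{-2}\|\phi\| .
\end{equation}

{\it Step 1: $f$ is almost holomorphic.} Let
\[
\vartheta(r)=\sum_p(s_p+r)^{-1},\qquad\varrho=\min\big(a,b,1/\vartheta(|t|)\big).
\]
If $|t'-t|\le2\varrho$, then $|P(t')|\le|P(t)|\exp(\sqrt2\,|t'-t|\vartheta(|t|))\le C|P(t)|$. For any $\phi'\in\B^*$, the function $(m,m')\mapsto\phi'(E(t)\zeta_+^m\zeta_-^{m'})$ is discrete harmonic on $\Z^2$, by \eqref{zz}. It is bounded by $C\|\phi'\|\,|P(t)|$ for $|m|,|m'|\le N\varrho$.

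For a discrete harmonic function on a square of side $R$, first differences at the center are at most $C/R$ times the maximum modulus \cite[Theorem 1.7.1]{law}. We apply this three times if $\varrho\ge1$, and use Lemma \ref{l61} if $\varrho\le1$. We obtain
\[
\|(\zeta_+-1)^3E(t)\|\le CN^{-3}\min(1,\varrho^{-3})\,|P(t)| .
\]
Now $(\partial_a-i\partial_b)E=-N(\theta_+-i\theta_-)E$, and $(\theta_+-i\theta_-)/(\zeta_+-1)^3$ is holomorphic near $k=0$. Since $\partial_a-i\partial_b$ is a constant multiple of $\bar\partial=\partial/\partial\bar t$, we can write
\[
\bar\partial f=CN^{-2}\|\phi\|\,(g_1+g_2+g_3),
\]
with $|g_1|\le\min(1,a^{-3})$, $|g_2|\le\min(1,b^{-3})$ and $|g_3|\le\vartheta(|t|)^3$.

{\it Step 2: bounded solutions of $\bar\partial v_i=g_i$ in $\Sigma$.} Let $v_3$ be the Cauchy transform of $g_3$. Since $\vartheta$ is decreasing, the rearrangement inequality and Minkowski's inequality give
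\[
|v_3(t)|\le\frac1\pi\int_\C\frac{\vartheta(|s|)^3}{|s|}\,dA(s)=2\int_0^\infty\vartheta(r)^3dr\le\Big(\sum_ps_p^{-2/3}\Big)^3<\infty .
\]
For $g_1$, let $s^*\notin\operatorname{int}\Sigma$ be the mirror image of $s\in\Sigma$ in the line $a=0$, and set
\[
v_1(t)=\frac1\pi\int_\Sigma\Big(\frac1{t-s}-\frac1{t-s^*}\Big)g_1(s)\,dA(s).
\]
If $s$ has coordinates $(a',b')$, the kernel has modulus $2a'/(|t-s||t-s^*|)$. By the Cauchy--Schwarz inequality, its integral over $b'\in\R$ is at most $2\pi a'|a^2-a'^2|^{-1/2}$. Thus
\[
|v_1(t)|\le2\int_0^\infty\min(a'^{1/2},a'^{-5/2})\,|a-a'|^{-1/2}da'\le C .
\]
The function $v_2$ is defined symmetrically.

Finally, $f-CN^{-2}\|\phi\|(v_1+v_2+v_3)$ is bounded and holomorphic inside $\Sigma$. The Phragm\'en--Lindel\"of principle gives \eqref{max}.
\end{proof}

\subsection{The Green function along an axis of $\Z^3$}

In this subsection, $d=3$, $\mathbf e=(1,0,0)$ and $G(n)=G(n,4+k^2)$. By Lemma \ref{l32}, each $G(n)$ is holomorphic in $k$ near $0$. By \eqref{phi}, there is $c_*\in\C$ such that
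\begin{equation}\label{g01}
G(0)=g_0+3c_*k+O(k^2),\qquad G(\mathbf e)=g_1+c_*k+O(k^2).
\end{equation}

\begin{lem}\label{l63}
We have $0<|g_1|<|g_0|$. Moreover, there are $c_\pm\ne0$ and $k_0>0$ such that, for $n=(x,y,0)$ with $x\ge1$ and $|y|\le1$,
\[
xG(n)=(-\zeta_+)^x\big(c_++O(1/x)\big)+\zeta_-^x\big(c_-\mathbf 1_{y=0}+O(1/x)\big).
\]
The remainders are holomorphic in $|k|<k_0$, and the bounds are uniform there.
\end{lem}

\begin{proof}
The density $\varrho_0$ from the proof of Lemma \ref{l31} is at least $1/(2\pi)$ on $[0,4]$, and $\varrho_0*\varrho_0$ gives mass $1/2$ to $[0,4]$. So $\liminf_{\lambda\to4}\varrho_0^{*3}(\lambda)\ge1/(4\pi)$, and $\im g_0\ge1/4$. The equation for $G$ at $n=0$ gives $6g_1=2g_0-1$. Hence $0<6|g_1|<2|g_0|+1\le6|g_0|$.

For the asymptotics, integrate first in $\xi_1$. Then apply Lemma \ref{l31} in dimension two, with a small fixed $\eps$, to
\[
g(x')=\frac{\zeta^x}{\zeta^{-1}-\zeta},\qquad\zeta=\zeta(z-x').
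\]
The contributions of $\tau=8$ and of the measure are holomorphic near $k=0$ and $O(e^{-cx})$.

For $\tau\in\{0,4\}$, take $\zeta=\zeta(z-\tau+is)$ as the variable of integration. With $\Phi=\Phi_{\tau,(y,0)}$, the term of index $\tau$ becomes
\[
-i\int\Phi(s(\zeta))\,\zeta^{x-1}d\zeta,\qquad s(\zeta)=-i(2-\zeta-\zeta^{-1}-z+\tau).
\]
The path starts at $\zeta_*=-\zeta_+$ if $\tau=0$, and at $\zeta_*=\zeta_-$ if $\tau=4$. It stays in a small disk around $\mp1$ where the integrand is holomorphic, and it ends strictly inside the unit disk. Deform it into a radial segment from $\zeta_*$ to $e^{-r_0}\zeta_*$, followed by a segment in $|\zeta|\le e^{-c}$. Since $s(\zeta_*)=0$, we get
\[
i\zeta_*^x\int_0^{r_0}\Phi\big(s(\zeta_*e^{-r})\big)e^{-xr}dr+O(e^{-cx})=\frac{i\zeta_*^x}x\big(\Phi(0)+O(1/x)\big),
\]
holomorphically in $|k|<k_0$. Here $k_0$ is so small that the exponentially small terms are absorbed in the remainder. By \eqref{phi}, $\Phi(0)$ is a nonzero constant for $\tau=0$, and a nonzero multiple of $1+(-1)^y$ for $\tau=4$.
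\end{proof}

\subsection{Proof of Theorem \ref{t3}}

\paragraph{The potential near the origin.}
If $d=1$, let $H'=H_0$ and $1/v_0=-G(0,\lambda+i0)$.

If $d=3$, let $\varsigma$ be a root of $3\varsigma^2+2\varsigma+3=0$. Then $|\varsigma|=1$ and $\varsigma\ne\pm1$. Set
\[
1/v_0=-g_0-\varsigma g_1,\qquad1/v_1=-g_0-g_1/\varsigma .
\]
Both numbers are nonzero by Lemma \ref{l63}. Let $H'$ be $H_0$ plus the potential $v_1$ at the site $-\mathbf e$.

In both cases, let $G'(n,n')$ be the kernel of $R'=(H'-z)^{-1}$ for $z\in Z$, and set
\[
\psi(n)=G'(n,0),\qquad m=1/v_0+G'(0,0).
\]
For $d=3$,
\begin{equation}\label{gp}
G'(n,n')=G(n-n')-\frac{G(n+\mathbf e)G(n'+\mathbf e)}{1/v_1+G(0)},
\end{equation}
and the denominator equals $-g_1/\varsigma\ne0$ at $k=0$. By \eqref{g01}, $m$ vanishes at $k=0$, and its derivative there is $c_*(3+2\varsigma+3\varsigma^2)=0$. For $d=1$, $m$ vanishes at $k=0$. Thus Lemma \ref{l61} gives, in both cases,
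\begin{equation}\label{m}
\|m\|\le CN^{-\nu}.
\end{equation}

\paragraph{The equation.}
We add to $H'$ the potential $v_0$ at the origin, and a potential $W$ supported in $n_1\ge1$. Let
\[
\F=\sum_{p\ge1}(-1)^{p-1}\F_p,\qquad
\F_p=\sum_{n^1,\dots,n^p}\psi(n^1)W(n^1)G'(n^1,n^2)\cdots W(n^p)\psi(n^p).
\]
Suppose that, for $z\in Z$,
\begin{equation}\label{eq}
\sup_{n'\in\{0\}\cup\operatorname{supp}W}\ \sum_n|W(n)G'(n,n')|<1\qquad\text{and}\qquad\F=m .
\end{equation}
Then $f=\sum_{p\ge0}(-WR')^p\delta_0$ converges in $\ell^1$. The vector $u=R'f\in\ell^2$ satisfies
\[
(H'+W-z)u=\delta_0,\qquad u(0)=G'(0,0)-\F=-1/v_0 .
\]
So $u$ is an eigenvector of the full operator, with eigenvalue $z$. It remains to solve \eqref{eq}.

\paragraph{Estimates for $d=1$.}
Take $K=1$ and $W(x)=\zeta_0^{-2x}G(0,\lambda+i0)^{-2}q_x^+$ for $x\ge1$. We have $G(x,z)=\zeta_0^{|x|}\zeta_+^{|x|}G(0,z)$. The total exponent of $\zeta_+$ in a term of $\F_p$ is at most $2\sum n^i$. By \eqref{sub}, \eqref{mix} and \eqref{hol},
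\begin{equation}\label{e1}
\|\F_1-Tq\|\le CN^{-1}\|q\|,\qquad\|\F_p\|\le C^p\|q\|^p .
\end{equation}
The supremum in \eqref{eq} is at most $C\|q\|$.

\paragraph{Estimates for $d=3$.}
Let $K$ be even and $N=K/\eta$, where $1/\eta$ is an integer. Let $\mathcal I_j=\Z\cap[jK,(j+1)K)$ for $j\ge1$. Set $\alpha_+=c_+(1-\varsigma)$ and $\alpha_-=c_-(1+\varsigma)$, which are nonzero. For $x\in\mathcal I_j$, define
\[
W(x,0,0)=\frac{x^2}K\,\frac{q_j^-}{\alpha_-^2},\qquad W(x,1,0)=\frac{x^2}K\Big(\frac{q_j^+}{\alpha_+^2}-\frac{q_j^-}{\alpha_-^2}\Big),
\]
and let $W=0$ elsewhere.

By \eqref{gp}, $\psi(n)=G(n)+(\varsigma+O(k))G(n+\mathbf e)$. So Lemma \ref{l63} and \eqref{hol} give, for $x\in\mathcal I_j$ and $y\in\{0,1\}$,
\[
x\psi(x,y,0)=(-1)^x\zeta_+^{jK}(\alpha_++\mathsf r_+)+\zeta_-^{jK}(\alpha_-\mathbf 1_{y=0}+\mathsf r_-),\qquad\|\mathsf r_\pm\|\le C(\eta+1/K).
\]
Square this identity and sum over $\mathcal I_j$. The leading cross term cancels because $K$ is even. The errors are controlled by \eqref{mix}, and we get
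\begin{equation}\label{e2}
\|\F_1-Tq\|\le C(\eta+1/K)\|q\|,
\end{equation}
with $C$ independent of $\eta$.

In the higher order terms, constants may depend on $\eta$. Let $x,x'$ be the first coordinates of two points $n,n'$ in the support of $W$. By Lemma \ref{l63} and \eqref{gp}, $G'(n,n')$ is a sum of at most six terms $\zeta_+^l\zeta_-^{l'}f$, with $l+l'\le x+x'$ and $\|f\|\le C/(1+|x-x'|)$. Similarly, $\psi(n)$ is a sum of two such terms, with $l+l'=x$ and $\|f\|\le C/x$.

We now sum over $x_i\in\mathcal I_{j_i}$, using $|W|\le CKj^2|q_j|$, where $|q_j|=|q_j^+|+|q_j^-|$, and
\[
\sum_{x'\in\mathcal I_{j'}}\frac1{1+|x-x'|}\le\frac{C\log K}{1+|j-j'|},\qquad x\in\mathcal I_j .
\]
This gives
\[
\|\F_p\|\le C^p(K\log K)^{p-1}\sum_{j_1,\dots,j_p}\frac{\Omega\big(2\eta\sum j_i\big)\prod_ij_i^2|q_{j_i}|}{j_1j_p\prod_{i<p}(1+|j_i-j_{i+1}|)} .
\]
Let $j_*=\max j_i$. The denominator is at least $j_*^2$. Also,
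\[
\Omega\Big(2\eta\sum j_i\Big)\le C^pj_*^2\prod_i\frac{\Omega(2\eta j_i)}{j_i^2} .
\]
To see this, estimate the first two factors of $P$ directly, and use submultiplicativity for the others. Hence
\begin{equation}\label{e3}
\|\F_p\|\le C^p(K\log K)^{p-1}\|q\|^p .
\end{equation}
In the same way, the supremum in \eqref{eq} is at most $CK\log K\,\|q\|$.

\paragraph{Conclusion.}
Let $\varrho=2C_0\|m\|$. By \eqref{m}, $\varrho\le C/N$ for $d=1$, and $\varrho K\log K\le C(\log K)/K$ for $d=3$. If $d=1$, take $N$ large. If $d=3$, take first $\eta$ small and then $K$ large.

By \eqref{e1}--\eqref{e3}, $\F$ is then a holomorphic $\B$-valued map on the ball $\|q\|<2\varrho$, and $\|\F(q)-Tq\|\le\varrho/(2C_0)$ there. By Cauchy's inequality, $\F-T$ has Lipschitz constant at most $1/(2C_0)$ on the ball $\|q\|\le\varrho$. On this ball the first condition in \eqref{eq} holds.

We use the iteration of Graves \cite{gra}. Start from $q^{(0)}=0$. By Lemma \ref{l62}, choose $q^{(i+1)}$ such that
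\[
T(q^{(i+1)}-q^{(i)})=m-\F(q^{(i)}),\qquad\|q^{(i+1)}-q^{(i)}\|\le C_0\|m-\F(q^{(i)})\| .
\]
The residual is at least halved at each step. So the sequence stays in the ball $\|q\|\le\varrho$ and converges to a solution of $\F(q)=m$. Thus every point of $Z$ is an eigenvalue.

With $N$ now fixed, $|W(n)|\le C|n|^2/\Omega(|n|/(2N))$. By \eqref{dec}, this is $O(e^{-\omega(|n|)})$, and Theorem \ref{t3} is proved. \qed

\begin{thebibliography}{99}
\bibitem{abms} M. Assal, O. Bourget, P. Miranda, D. Sambou, \emph{Clusters of resonances for a non-selfadjoint multichannel discrete Schr\"odinger operator}, arXiv:2203.01352.
\bibitem{bck} E. Bairamov, \"O. \c{C}akar, A. M. Krall, \emph{Non-selfadjoint difference operators and Jacobi matrices with spectral singularities}, Math. Nachr. 229 (2001), 5--14.
\bibitem{bfv} A. Borichev, R. L. Frank, A. Volberg, \emph{Counting eigenvalues of Schr\"odinger operators with fast decaying complex potentials}, arXiv:1811.05591.
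\bibitem{bst} O. Bourget, D. Sambou, A. Taarabt, \emph{On the spectral properties of non-selfadjoint discrete Schr\"odinger operators}, arXiv:1807.01282.
\bibitem{bst2} O. Bourget, D. Sambou, A. Taarabt, \emph{On non-selfadjoint operators with finite discrete spectrum}, arXiv:2002.09590.
\bibitem{bs} A. Boutet de Monvel, J. Sahbani, \emph{On the spectral properties of discrete Schr\"odinger operators: the multi-dimensional case}, Rev. Math. Phys. 11 (1999), 1061--1078.
\bibitem{car} L. Carleson, \emph{Sets of uniqueness for functions regular in the unit circle}, Acta Math. 87 (1952), 325--345.
\bibitem{chy} Y. Chen, S. Huang, X. Yao, \emph{Resolvent expansions at all spectral thresholds for three-dimensional discrete Schr\"odinger operators}, arXiv:2610.19845.
\bibitem{eg} I. Egorova, L. Golinskii, \emph{On limit sets for the discrete spectrum of complex Jacobi matrices}, arXiv:math/0502544.
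\bibitem{gra} L. M. Graves, \emph{Some mapping theorems}, Duke Math. J. 17 (1950), 111--114.
\bibitem{hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{ij} K. Ito, A. Jensen, \emph{Branching form of the resolvent at thresholds for multi-dimensional discrete Laplacians}, arXiv:1608.03779.
\bibitem{kor} B. I. Korenblum, \emph{Non-triviality conditions for certain classes of functions analytic in an angle and problem of quasianalyticity}, Dokl. Akad. Nauk SSSR 166 (1966), 1046--1049.
\bibitem{kl} E. Korotyaev, A. Laptev, \emph{Trace formulae for Schr\"odinger operators with complex-valued potentials on cubic lattices}, arXiv:1609.09703.
\bibitem{law} G. F. Lawler, \emph{Intersections of Random Walks}, Birkh\"auser, 1991.
\bibitem{pav} B. S. Pavlov, \emph{On a non-selfadjoint Schr\"odinger operator I, II}, Problemy Mat. Fiz. 1 (1966) and 2 (1967).
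\bibitem{sal} B. Rodr\'iguez-Salinas, \emph{Funciones con momentos nulos}, Rev. Acad. Ci. Madrid 49 (1955), 331--368.
\bibitem{sod} S. Sodin, \emph{On the number of zeros of functions in analytic quasianalytic classes}, arXiv:1902.05016.
\end{thebibliography}

\end{document}
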